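\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\numberwithin{equation}{section}

\title{Explicit Krein representations of all generalized Gamma convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that every driftless subordinator of the Thorin class is the inverse local time at $0$ of an instantaneously reflecting diffusion with continuous paths, and we compute this diffusion from the Thorin measure by means of Bessel kernel determinants. The representation of the Gamma process due to Donati-Martin and Yor is the case of a Thorin measure with a single atom.
\end{abstract}

\section{Introduction}
{\bf (1.a)} Our purpose is to construct reflecting diffusions on $\R_+$ whose inverse local time at $0$ is a prescribed subordinator. It\^o and McKean \cite{IM} asked which subordinators arise in this way. Knight \cite{Kn} and Kotani--Watanabe \cite{KW} proved that a completely monotone L\'evy density suffices, provided that one admits {\it gap} diffusions, whose paths may jump. Their theorem does not give the process, nor does it say whether its paths are continuous. For true diffusions the question has remained open; see Chen--Wang \cite{CW}.

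\vspace{.3cm}
\noindent
{\bf (1.b)} We settle both points for the generalized Gamma convolutions \cite{Bo}. A {\it Thorin measure} is a measure $U\neq0$ on $(0,\infty)$ with $\int\log(1+1/\beta)\,U(d\beta)<\infty$. The associated subordinator $S^U$ has Laplace exponent and L\'evy measure
$$\Psi(\lambda)=\int\log\Big(1+\frac\lambda\beta\Big)U(d\beta),\qquad \frac{k(t)}{t}\,dt,\quad\mbox{where } k(t)=\int e^{-\beta t}\,U(d\beta).$$
With no further assumption on $U$, we prove that $S^U$ is the inverse local time of a true diffusion. We give a formula for its speed density, and show that this density is positive and locally Lipschitz up to a logarithm. The logarithm disappears when $U$ is finite.

The class contains the Gamma, stable, tempered stable and geometric stable subordinators, their independent sums, and the subordinators with lognormal or generalized inverse Gaussian law at time $1$. It is characterized by the complete monotonicity of $k$. We also show that monotonicity of any finite order is not enough.

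\vspace{.3cm}
\noindent
{\bf (1.c)} The explicit representations known to us concern families with finitely many parameters. Molchanov--Ostrovskii \cite{MO} treated the stable case. Donati-Martin and Yor treated $k(t)=t^{-\alpha}e^{-\beta t}$, $0\le\alpha<1$, in \cite{DY1}, their main theorem being the case $U=\delta_\beta$, and a hyperbolic family outside the Thorin class in \cite{DY2}. Other examples are found in \cite{CT}, \cite{KM} and \cite[Chapter 15]{SSV}.

As for regularity, the theory of Gelfand and Levitan \cite{GL} applies to spectral measures which are close, at infinity, to a known one. Bessonov \cite{Be} obtains a Muckenhoupt density from a sampling condition, which in our setting forces $\Psi(\lambda)$ to be of order $\sqrt\lambda$ at infinity. Kwa\'snicki and Mucha \cite[Section 1.2]{KM} remark that they know no way to check from $\Psi$ that the density is locally Lipschitz, short of computing it. Finiteness of $U$ provides such a test.

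\vspace{.3cm}
\noindent
{\bf (1.d)} For compactly supported $U$, we apply the Gelfand--Levitan method to the Bessel operator of dimension $2$. The determinants which appear, and their differential equations, have been studied in random matrix theory by Tracy--Widom \cite{TW}, Charlier--Doeraene \cite{CD} and Ruzza \cite{Ru}. In particular, for piecewise smooth data, our sum rule \eqref{sum} is a case of an identity in \cite{Ru}. Such sum rules confine the eigenfunctions to a sphere, an idea found in \cite{DLT}. We include short proofs of what we need.

Our contribution is the link with inverse local times and, above all, the passage to arbitrary $U$, where the determinants need not exist. It rests on the identity \eqref{key}, whose terms are nonnegative because $U$ is a positive measure.

\vspace{.3cm}
\noindent
{\bf (1.e)} The results are stated in Section 2. They are proved in Section 3 for compactly supported $U$, and in Section 4 in general. Section 5 contains examples, and the counterexample announced in {\bf (1.b)}. We do not characterize all inverse local times of true diffusions.

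\section{Definition of the $BES(0,U\!\downarrow)$ processes and main results}
{\bf (2.1)} By a {\it weight} we mean a continuous function $a:(0,\infty)\to(0,\infty)$ with $\int_0^1(a+1/a)<\infty$ and $\int_1^\infty 1/a=\infty$. Put
$$y(x)=\int_0^x\frac{du}{a(u)},\qquad m(x)=\int_0^xa(u)\,du .$$
Let $X^a$ be the regular diffusion on $\R_+$ with scale function $y$ and speed measure $2a(x)dx$. It has continuous paths, is recurrent, reflects instantaneously at $0$, and has generator $\frac1{2a}\frac d{dx}\big(a\frac d{dx}\big)$. Its local time at $0$ is taken to be the occupation density with respect to the speed measure. We write $(\tau_l)$ for the inverse local time, $n$ for the It\^o measure, $\zeta$ and $M$ for the lifetime and the maximum of an excursion, and $T_x$ for the hitting time of $x$. The following facts are classical; see \cite{IM}, \cite{KW}, \cite[Chapter 15]{SSV}.
\begin{itemize}
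\item[(F1)] For $z>0$, the positive decreasing function $f(x)=E_x(e^{-zT_0/2})$ is the only bounded solution of $(af')'=zaf$ with $f(0+)=1$. One has
$$E_0(e^{-z\tau_l/2})=e^{-l\Phi_a(z)},\qquad \Phi_a(z)=-(af')(0+),$$
and $n(M>x)=1/y(x)$.
\item[(F2)] (Krein's theorem.) Consider the gap diffusion in natural scale whose speed measure is a Radon measure on $\R_+$ with $0$ in its support. Its inverse local time has a completely monotone L\'evy density, and its Laplace exponent determines the speed measure. Vague convergence of speed measures implies pointwise convergence of the exponents \cite{Ka}.
\end{itemize}
In natural scale, the speed density of $X^a$ is $2a^2\circ y^{-1}$, and $dx=a\,dy$. Hence $\Phi_a$ determines $a$.

\vspace{.3cm}
\noindent
{\bf (2.2)} Let $\mu$ be the image of $U$ under $\beta\mapsto2\beta$, and set
$$w(s)=\mu((0,s]),\qquad \Phi(z)=\Psi(z/2)=\int\log(1+z/s)\,\mu(ds).$$
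We look for a weight with $\Phi_a=\Phi$. Suppose first that
\begin{equation}\label{half}
\int\sqrt\beta\;U(d\beta)<\infty .
\end{equation}
Then $U$ has finite mass $c$. Let $\sigma=1-w/c$. For $\nu\in\{0,1\}$ and $x>0$, with $J_\nu$ the Bessel function, define
\begin{gather}
B^{(\nu)}_x(s,t)=\frac12\int_0^xJ_\nu(u\sqrt s)J_\nu(u\sqrt t)\,u\,du,\nonumber\\
D_\nu(x)=1+\sum_{p\ge1}\frac{(-1)^p}{p!}\int_{\R_+^p}\det\big[B_x^{(\nu)}(s_i,s_j)\big]_{i,j\le p}\;\prod_{i=1}^p\sigma(s_i)\,ds_i,\label{det}\\
R_U(x)=\frac{D_1(x)}{\sqrt c\;D_0(x)} .\nonumber
\end{gather}
The series converges absolutely. Indeed, a Gram determinant is at most the product of its diagonal entries, $B^{(\nu)}_x(s,s)\le Cx/\sqrt s$, and $\int\sigma(s)s^{-1/2}ds<\infty$ by \eqref{half}. We check in {\bf (3.1)} that $D_0>0$.

\begin{theo}\label{main}
Let $U$ be any Thorin measure, and let $U_N$ be its restriction to $[1/N,N]$.

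\noindent
1) As $N\to\infty$, $R_{U_N}$ converges locally uniformly on $(0,\infty)$ to a positive function $R$, which equals $R_U$ if \eqref{half} holds. The formulae
\begin{equation}\label{defa}
Q(x)=R(x)\int_x^\infty\frac{du}{uR(u)^2},\qquad a(x)=2x\,Q(x)^2
\end{equation}
define a weight. We call $X^a$ the $BES(0,U\!\downarrow)$ process.

\noindent
2) The inverse local time of $BES(0,U\!\downarrow)$ is distributed as $S^U$, and $a$ is the only weight with this property. The It\^o measure satisfies
$$n(\zeta\in dt)=\frac{k(t)}t\,dt,\qquad n(M\in dx)=\frac{2\,dx}{xR(x)^2}.$$
3) On each compact subinterval of $(0,\infty)$, the functions $R$, $Q$ and $a$ have modulus of continuity at most $C\delta\log(2+1/\delta)$. If $U$ is finite, they are locally Lipschitz, so that the generator is
$$\frac12\frac{d^2}{dx^2}+\Big(\frac1{2x}+\frac{Q'}{Q}(x)\Big)\frac d{dx}$$
with a drift which is locally bounded on $(0,\infty)$.
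\end{theo}
{\bf Note:} For $U=\delta_\beta$ one finds $R(x)=I_0(\sqrt{2\beta}x)$ and $Q(x)=K_0(\sqrt{2\beta}x)$; see {\bf (3.2)}. This is the process $BES(0,\beta\!\downarrow)$ of \cite[Theorem 2.1]{DY1}.

\vspace{.3cm}
When $U$ has compact support, the diffusion can also be computed from a differential equation, and the remaining assertions of \cite[Theorem 2.1]{DY1} extend as well. Let $P^U_x$ and $P_x^{(0)}$ be the laws of $BES(0,U\!\downarrow)$ and of the Bessel process of dimension $2$. Let $X$ be the coordinate process and $({\cal F}_t)$ its filtration.

\begin{theo}\label{comp}
Assume that $U$ has compact support in $(0,\infty)$, and mass $c$.

\noindent
1) The following system, where $'=\partial_x$, has a unique $C^2$ solution $\R_+\ni x\mapsto v(x,\cdot)\in L^2(\mu)$ with $v(0,\cdot)=c^{-1/2}$ and $v'(0,\cdot)=0$:
\begin{equation}\label{neu}
v''+\frac{v'}x=(V(x)-s)\,v,\qquad V(x)=\int\big(s\,v(x,s)^2-v'(x,s)^2\big)\mu(ds).
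\end{equation}
The function $V$ is smooth and bounded, and $R''+R'/x=VR$, $R(0)=c^{-1/2}$, $R'(0)=0$.

\noindent
2) Under $n$, given $\zeta=t$, the law of the excursion has density
$$\frac c{k(t)}\exp\Big(-\frac12\int_0^tV(X_u)du\Big)$$
with respect to the Bessel bridge of dimension $2$ and length $t$.

\noindent
3) For $x>0$,
$$P^U_x|_{{\cal F}_t\cap(t<T_0)}=\frac{Q(X_t)}{Q(x)}\exp\Big(-\frac12\int_0^tV(X_u)du\Big)\,P_x^{(0)}|_{{\cal F}_t}.$$
\end{theo}

Writing $y(X^a)$ as a time-changed reflecting Brownian motion, we deduce from Theorem \ref{main}:
\begin{cor}
Let $U$ be any Thorin measure, $a$ the weight \eqref{defa}, and $y$ its scale function. If $(\tau^*_l)$ is the inverse local time at $0$ of a Brownian motion $Z$, then
$$(S^U_l;\,l\ge0)\stackrel{(law)}{=}\Big(\int_0^{\tau^*_l}a\big(y^{-1}(|Z_u|)\big)^2du;\ l\ge0\Big).$$
\end{cor}

\section{Gelfand--Levitan transforms and a sum rule}
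In this section $\mu$ is carried by an interval $[s_0,s_1]\subset(0,\infty)$. Primes denote derivatives in $x$.

\vspace{.3cm}
\noindent
{\bf (3.1)} Let $j(x,s)=\sqrt{x/2}\,J_0(x\sqrt s)$. This function is entire in $s$ and satisfies $j''=(q_0-s)j$, where $q_0=-1/(4x^2)$. The Hankel transform
$$\hat\gamma(s)=\int_0^\infty\gamma(u)j(u,s)\,du$$
is an isometry of $L^2(\R_+)$. Let $\langle\cdot,\cdot\rangle$ be the scalar product of ${\cal H}=L^2(\R_+,\sigma\,ds)$, and let $B=B_x$ be the operator on ${\cal H}$ with kernel
$$B(s,t)=B_x^{(0)}(s,t)=\int_0^xj(u,s)j(u,t)\,du .$$
It is of trace class, and $B={\cal J}{\cal J}^*$, where ${\cal J}:L^2(0,x)\to{\cal H}$ maps $\gamma$ to $\hat\gamma$. If $\gamma\ne0$, then $\|{\cal J}\gamma\|<\|\gamma\|$, because $\hat\gamma$ is entire, $\sigma\le1$, and $\sigma<1$ near infinity. By compactness $\|B\|<1$, so that $D_0=\det(1-B)>0$. This argument only uses \eqref{half}.

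For $F$ continuous on $\R$, we regard $BF(s)=\langle B(s,\cdot),F\rangle$ as a function on the whole of $\R$. Then $1-B$ is a bijection of $C(\R)$. Define
$$\varphi(x,\cdot)=c^{-1/2}(1-B_x)^{-1}j(x,\cdot),\qquad v(x,s)=\frac{\varphi(x,s)}{\sqrt{x/2}} .$$
The kernel $B_x(s,t)$ is entire in $(x,s,t)$, even in $x$, and vanishes at $x=0$. Hence $v$ extends to a smooth function on $\R^2$, even in $x$, with $v(0,s)=c^{-1/2}$.

\begin{lem}\label{GL}
There is a smooth function $V$ on $\R_+$ such that, for $x>0$ and $s,t\in\R$,
\begin{gather}
\varphi''=(q-s)\varphi,\qquad q=q_0+V,\label{schr}\\
\int\varphi(x,s)^2\,\mu(ds)=\frac x2,\label{sum}\\
v(x,0)=R_U(x),\label{ratio}\\
\int_0^x\varphi(u,t)^2du=\sup_{0\ne\gamma\in L^2(0,x)}\ \frac{\hat\gamma(t)^2}{\int_0^\infty\hat\gamma(s)^2w(s)\,ds}.\label{var}
\end{gather}
\end{lem}
{\bf Proof:} By homogeneity we may take $c=1$. We omit the variable $x$.

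\noindent
a) Let $p=\langle j,\varphi\rangle$, a smooth odd function of $x$. Since $B'F=\langle j,F\rangle j$, differentiation of $(1-B)\varphi=j$ gives $(1-B)\varphi'=j'+pj$, and then
$$(1-B)\varphi''=j''+p'j+pj'+\langle j,\varphi'\rangle j .$$
Next, $(s-t)B(s,t)=j(s)j'(t)-j'(s)j(t)$, since both sides vanish at $x=0$ and have the same derivative. Therefore
$$(1-B)(s\varphi)=sj+\langle j',\varphi\rangle j-pj' .$$
Adding, $(1-B)(\varphi''+s\varphi)=(q_0+2p')j$. This is \eqref{schr} with $V=2p'$.

\noindent
b) A dot denotes the derivative in the spectral variable. Put $j_0=j(0)=\sqrt{x/2}$ and $e(s)=B(s,0)=xJ_1(x\sqrt s)/(2\sqrt s)$. Then
$$\partial_sj=-j_0e,\qquad(\partial_s+\partial_t)B(s,t)=-e(s)e(t),\qquad\varphi(0)=j_0+\langle e,\varphi\rangle .$$
The second identity follows from the first, and from $e'=j_0j$, by differentiating in $x$. For any $C^1$ function $F$, we have $\int F\,d\mu=F(0)+\int_0^\infty\dot F\sigma\,ds$. The choice $F(t)=B(s,t)\varphi(t)$ yields
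$$\int B(\cdot,t)\varphi(t)\mu(dt)=e\,\varphi(0)-e\,\langle e,\varphi\rangle-\partial_s(\varphi-j)+B\dot\varphi=-(1-B)\dot\varphi .$$
Taking the scalar product with $\varphi$, we get $\int(\varphi-j)\varphi\,d\mu=-\langle j,\dot\varphi\rangle$. The choice $F=j\varphi$ yields $\int j\varphi\,d\mu=j_0^2+\langle j,\dot\varphi\rangle$. The sum of these two relations is \eqref{sum}.

\noindent
c) An integration by parts gives
$$B(s,t)-J_0(x\sqrt s)\,e(t)=\sqrt{s/t}\;B_x^{(1)}(s,t),\qquad s,t>0.$$
The factors $\sqrt{s/t}$ cancel in the determinants of \eqref{det}. The formula for the determinant of a rank one perturbation now gives $D_1/D_0=1+\langle e,v\rangle=v(x,0)$.

\noindent
d) The denominator in \eqref{var} is the quadratic form of $1-{\cal J}^*{\cal J}$, whose inverse is $1+{\cal J}^*(1-B)^{-1}{\cal J}$. So the supremum equals
$$B(t,t)+\big\langle B(\cdot,t),(1-B)^{-1}B(\cdot,t)\big\rangle .$$
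This vanishes at $x=0$, and its derivative in $x$ is $\big(j(t)+\langle B(\cdot,t),\varphi\rangle\big)^2=\varphi(t)^2$. $\Box$

\vspace{.3cm}
\noindent
{\bf (3.2) Example:} If $\mu=c\,\delta_{s}$, then \eqref{sum} says that $v(\cdot,s)$ is constant. By \eqref{schr}, $V=s$. Hence $R_U(x)=c^{-1/2}I_0(x\sqrt s)$, and \eqref{defa} gives $Q(x)=c^{1/2}K_0(x\sqrt s)$.

\vspace{.3cm}
\noindent
{\bf (3.3)} For $z>-s_0$, put
$$g=g_z(x)=\varphi(x,-z),\qquad G(x,z)=\int\frac{\varphi(x,s)^2}{s+z}\mu(ds),\qquad W(x,s)=\varphi g'-\varphi'g .$$
In particular $g_0^2=xR_U^2/2$.
\begin{lem}
One has
\begin{gather}
\partial_zg=Gg'-\tfrac12G'g,\label{lax}\\
\int\frac{W(x,s)^2}{s+z}\,\mu(ds)=\frac x2\,g(x)^2-\int_0^xg^2 .\label{pos}
\end{gather}
\end{lem}
{\bf Proof:} We have $W'=(s+z)\varphi g$, and $W=O(x^2)$ at $0$. By \eqref{sum}, $\int\varphi\varphi'd\mu=\frac14$, hence $\int\varphi W\,d\mu=\frac x2g'-\frac14g$. Both sides of \eqref{pos} therefore have derivative $xgg'-\frac12g^2$, and both vanish at $0$.

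The right side of \eqref{lax} is $F=\int\varphi W(s+z)^{-1}d\mu$. We find $F'=\int\varphi'W(s+z)^{-1}d\mu+\frac x2g$, and
$$F''=(q+z)F-\int\varphi W\,d\mu+\frac14g+\frac12g+\frac x2g'=(q+z)F+g .$$
The function $\partial_zg$ solves the same equation, and $F-\partial_zg=o(\sqrt x)$ at $0$. A nonzero solution of the homogeneous equation is of exact order $\sqrt x$ or $\sqrt x\log(1/x)$ at $0$, as one sees from the solutions $g$ and $g\int g^{-2}$. Hence $F=\partial_zg$. $\Box$

\vspace{.3cm}
By \eqref{pos},
\begin{equation}\label{hardy}
\int_0^xg_z^2\le\frac x2\,g_z(x)^2 .
\end{equation}
So $g_z$ never vanishes, and is positive. For $z>z_1>-s_0$, \eqref{schr} gives
\begin{equation}\label{wr}
g_{z_1}^2\,(g_z/g_{z_1})'=(z-z_1)\int_0^xg_zg_{z_1}.
\end{equation}
Thus $g_z/g_{z_1}$ increases with $x$, starting from the value $1$.

Moreover, $g_0$ grows at least exponentially. To see this, let $\epsilon=s_0/2$, $u=g_0/g_{-\epsilon}$ and $\Pi=g_{-\epsilon}^2uu'>0$. Then $\Pi'=g_{-\epsilon}^2(u'^2+\epsilon u^2)\ge2\sqrt\epsilon\,\Pi$. On the other hand, \eqref{wr} and \eqref{hardy} give $\Pi\le\epsilon u^2\int_0^xg_{-\epsilon}^2\le\epsilon xg_0^2/2$.

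\vspace{.3cm}
\noindent
{\bf (3.4) Proof of Theorem \ref{main} for compactly supported $U$} \\
Here $U_N=U$ for large $N$, and $R=R_U$ is smooth and positive. The integral $\Lambda_z(x)=\int_x^\infty g_z^{-2}$ is finite for $z\ge0$, and \eqref{defa} reads $\sqrt a=g_0\Lambda_0$. As $x\to0$, $\Lambda_z\sim2c\log(1/x)$. Since $(1/\Lambda_0)'=1/a$, the function $a$ is a weight, with $y=1/\Lambda_0$.

Formula \eqref{lax} may be written $\partial_z(g^{-2})=(G/g^2)'$. We have $G/g_z^2\le x/(2s_0g_0^2)$ for $z\geq0$, and this bound tends to $0$ as $x\to\infty$. Integrating in both variables,
$$\Lambda_0(x)-\Lambda_z(x)=\int_0^zdz_1\int\frac{v(x,s)^2}{v(x,-z_1)^2}\,\frac{\mu(ds)}{s+z_1}.$$
As $x\to0$, the right side tends to $\Phi(z)$.

Now let $f=g_z\Lambda_z/(g_0\Lambda_0)$. The numerator solves $F''=(q+z)F$, and the denominator $\sqrt a$ solves $F''=qF$. Hence $(af')'=zaf$. Clearly $f(0+)=1$. Since $g_z/g_0$ increases, $\Lambda_z\le(g_0/g_z)^2\Lambda_0$, so that $f\le1$. Finally,
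$$af'=(g_0g_z'-g_0'g_z)\Lambda_0\Lambda_z-\frac{g_0}{g_z}\Lambda_0+\frac{g_z}{g_0}\Lambda_z .$$
At $0$, the Wronskian and $g_z/g_0-1$ are $O(x^2)$. Thus $(af')(0+)=-\Phi(z)$, and (F1), (F2) complete the proof. $\Box$

\vspace{.3cm}
\noindent
{\bf (3.5) Proof of Theorem \ref{comp}} \\
1) The first equation in \eqref{neu} is \eqref{schr}. Taken at $s=0$, it is the equation for $R$. By \eqref{sum}, $\int v^2d\mu=1$, hence $\int vv'd\mu=0$ and $\int vv''d\mu=-\int v'^2d\mu$. This gives the formula for $V$. The energy $\int(sv^2+v'^2)d\mu$ dominates $|V|$ and has derivative $-\frac2x\int v'^2d\mu\le0$, so $V$ is bounded. Any solution of \eqref{neu} satisfies $v'(x)=\int_0^x\frac ux(V(u)-s)v(u)\,du$. The map $(v,v')\mapsto(V-s)v$ is locally Lipschitz on $L^2(\mu)^2$, so Gronwall's lemma gives uniqueness.

\noindent
2) We use Williams' decomposition \cite{PY}: given $M=x$, the excursion consists of two independent copies, put back to back, of the Doob $y$-transform of the diffusion, run from $0$ until $T_x$. Since $ay^2=xR^2/2$, this transform has drift $\frac1{2x}+\frac{R'}R$. By Girsanov's theorem, its density with respect to $P_0^{(0)}$ on ${\cal F}_{T_x}$ is $\sqrt c\,R(x)\exp(-\frac12\int_0^{T_x}V(X_u)du)$. As $n(M\in dx)=2dx/(xR^2)$, we obtain
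$$n=c\,\exp\Big(-\frac12\int_0^\zeta V(X_u)du\Big)\cdot{\bf n},$$
where ${\bf n}$ does not depend on $U$. The case $U=\delta_\beta$, which is \cite[Theorem 2.1]{DY1}, shows that ${\bf n}$ is the mixture, with respect to $dt/t$, of the Bessel bridges of dimension $2$ and length $t$.

\noindent
3) Since $Q''+Q'/x=VQ$, Girsanov's theorem gives the formula up to the exit time from $(1/i,i)$. As $i\to\infty$, these times increase to $T_0$ under $P^U_x$, and to infinity under $P^{(0)}_x$. $\Box$

\section{Uniform estimates and passage to the limit}
We now fix an arbitrary Thorin measure $U$. Objects attached to $U_N$ carry an index $N$, and $N$ is large enough that $U_N\ne0$. We have $\Phi_N\uparrow\Phi$. There are $c_*,s_*>0$, independent of $N$, such that
\begin{equation}\label{wb}
c_*1_{(s\ge s_*)}\le w_N(s)\le w(s)\le\Phi(1)(1+s).
\end{equation}
The last inequality follows from $w(s)\log(1+1/s)\le\Phi(1)$.

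\vspace{.3cm}
\noindent
{\bf (4.1)} We begin with some inequalities valid for every weight. With $f$ as in (F1), $0\le-af'=\Phi_a(z)-z\int_0^xaf$. It follows that
\begin{gather}
1-\Phi_a(z)y\le f\le1,\qquad\Phi_a(z)-zm\le-af'\le\Phi_a(z),\label{el1}\\
zm\,(1-\Phi_a(z)y)\le\Phi_a(z).\label{el2}
\end{gather}
By Cauchy--Schwarz, $m(x)y(x)\ge x^2$. Take $z=x^{-2}$ in \eqref{el2} and multiply by $y$. If $\Phi_a(z)y<1$, we get $1-\Phi_a(z)y\le\Phi_a(z)y$. In all cases, therefore,
\begin{equation}\label{el3}
1/y(x)\le2\Phi_a(x^{-2}).
\end{equation}

\noindent
{\bf (4.2)} Fix a nondegenerate compact interval $\Delta\subset(0,\infty)$. In {\bf (4.2)} and {\bf (4.3)}, the functions $\varphi,g,G,W,R$ and the measure $\mu$ are those of $U_N$, and $x\in\Delta$ unless otherwise stated. The constants $C$ and $\kappa_0\ge2$ depend on $U$ and $\Delta$ only.

By \eqref{var}, \eqref{wb} and Example {\bf (3.2)},
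\begin{equation}\label{up}
\int_0^xg_0^2\le\frac{x^2}{4c_*}I_0(x\sqrt{s_*})^2\qquad\mbox{for all }x>0 .
\end{equation}
For a lower bound, let $\kappa\ge\kappa_0\ge2/\min\Delta$. In \eqref{var}, take $\gamma(u)=\chi(\kappa(x-u))$, where $\chi\ge0$ is a fixed nonzero smooth function with compact support in $(0,1)$. Then
$$\int\hat\gamma^2ds\le\frac C\kappa,\qquad\int s\hat\gamma^2ds=\int(\gamma'^2+q_0\gamma^2)\le C\kappa,\qquad\hat\gamma(-\kappa^2)\ge\frac{e^{\kappa x}}{C\kappa^{3/2}},$$
the last because $I_0(u)\ge e^u/(C\sqrt u)$ for $u\ge1$. With \eqref{wb}, this gives
\begin{equation}\label{low}
\int_0^xg_{\kappa^2}^2\ge\frac{e^{2\kappa x}}{C\kappa^4};\qquad\mbox{if $U$ is finite,}\quad\int_0^xg_{\kappa^2}^2\ge\frac{e^{2\kappa x}}{C\kappa^2}.
\end{equation}

\noindent
{\bf (4.3)} Here is the main estimate.
\begin{prop}\label{est}
For $x,x_1\in\Delta$ and $\delta=|x-x_1|>0$,
$$|\log R(x)|\le C,\qquad|\log R(x)-\log R(x_1)|\le C\delta\log(2+1/\delta).$$
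If $U$ is finite, the last bound may be replaced by $C\delta$.
\end{prop}
{\bf Proof:} a) {\it An identity.} For $\kappa>0$, let $z=\kappa^2$ and $g=g_z$. Consider the following functions of $(x,\kappa)$:
$$\theta=\frac1x\,\partial_\kappa\log g,\qquad r=\frac{G'}{2G},\qquad H=\frac1{g^2}\int_0^xg^2,$$
$$\eta=\frac2x\int\frac{s\,\varphi^2}{s+z}\,d\mu,\qquad\xi=\frac2x\int\frac{(\varphi'-r\varphi)^2}{s+z}\,d\mu .$$
By \eqref{wr}, $\theta\ge0$. By \eqref{sum}, $1-\eta=2zG/x>0$. Formula \eqref{lax} becomes
\begin{equation}\label{gg}
\frac{g'}g=r+\frac{\kappa\theta}{1-\eta},\qquad\mbox{whence}\qquad\frac Wg=\frac{\kappa\theta}{1-\eta}\,\varphi-(\varphi'-r\varphi).
\end{equation}
The definition of $r$ means that
\begin{equation}\label{orth}
\int\frac{\varphi\,(\varphi'-r\varphi)}{s+z}\,d\mu=0 .
\end{equation}
Inserting \eqref{gg} in \eqref{pos}, we thus obtain
\begin{equation}\label{key}
\frac{\theta^2}{1-\eta}+\xi+\frac{2H}x=1 .
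\end{equation}
Since $\theta^2/(1-\eta)\ge2\theta-(1-\eta)$, it follows that
\begin{equation}\label{key2}
0\le\eta+\xi+\frac{2H}x\le2(1-\theta).
\end{equation}

\noindent
b) {\it Integration in $\kappa$.} For $A\ge\kappa_0$,
\begin{equation}\label{th}
x\int_0^A(1-\theta)\,d\kappa=Ax-\log\frac{g_{A^2}(x)}{g_0(x)}\le C\log A .
\end{equation}
Indeed, $g_{A^2}/g_0$ is increasing, so its square at $x$ is at least $\int_0^xg_{A^2}^2\big/\int_0^xg_0^2$, and we apply \eqref{up} and \eqref{low}. By \eqref{key2},
\begin{equation}\label{int}
\int_0^A(\eta+\xi)\,d\kappa\le C\log A .
\end{equation}
As $\eta$ decreases in $\kappa$, we get $\eta(x,A)\le C(\log A)/A$. We enlarge $\kappa_0$ so that $\eta\le\frac12$ for $\kappa\ge\kappa_0$.

\noindent
c) {\it The variation of $r$.} Differentiate \eqref{orth} in $z$, then use \eqref{orth} again:
$$G\,\partial_zr=-\int\frac{\varphi(\varphi'-r\varphi)}{(s+z)^2}\,d\mu=\frac1z\int\frac{s\,\varphi(\varphi'-r\varphi)}{(s+z)^2}\,d\mu .$$
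By Cauchy--Schwarz and $s/(s+z)^2\le1/(4z)$, the last integral is at most $x\sqrt{\eta\xi}/(4\kappa)$ in absolute value. Hence
\begin{equation}\label{dr}
|\partial_\kappa r|\le\frac{\sqrt{\eta\xi}}{1-\eta}\le\eta+\xi\qquad(\kappa\ge\kappa_0).
\end{equation}
Put $\rho=r-g_0'/g_0$ and $P=(\log(g/g_0))'$. By \eqref{gg} and \eqref{wr},
$$P=\rho+\frac{\kappa\theta}{1-\eta}=\frac{\kappa^2}{gg_0}\int_0^xgg_0 .$$
The monotonicity of $g/g_0$, together with \eqref{hardy} for $g_0$, gives
\begin{equation}\label{PP}
\kappa^2H\le P\le\kappa^2x/2 .
\end{equation}
In particular $|\rho(x,\kappa_0)|\le C$. By \eqref{dr} and \eqref{int}, $|\rho(x,A)|\le C\log A$ for $A\ge\kappa_0$.

\noindent
d) {\it The modulus of continuity.} We have $(1-\eta)/R^2=zG/g_0^2$, and the logarithmic derivative of this function in $x$ is $2\rho$. For every $A\ge\kappa_0$, it follows that
\begin{equation}\label{mod}
|\log R(x)-\log R(x_1)|\le\delta\,\sup_\Delta|\rho(\cdot,A)|+C\,\frac{\log A}A .
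\end{equation}
The choice $A=\kappa_0+1/\delta$ gives the stated modulus. So the oscillation of $\log R$ on $\Delta$ is at most $C$. Moreover, $\int_\Delta xR^2\le C$ by \eqref{up}, and $\int_\Delta2/(xR^2)\le1/y_N(\min\Delta)\le C$ by {\bf (3.4)} and \eqref{el3}. Hence $|\log R|\le C$.

\noindent
e) {\it The case of finite $U$.} We now use the term $H$ in \eqref{key2}. By c), for $\kappa\ge\kappa_0$,
$$\kappa\theta-C\log\kappa\le P\le C\kappa .$$
So $H\le C/\kappa$ by \eqref{PP}, and the second part of \eqref{low} gives $g_{A^2}(x)^2\ge e^{2Ax}/(CA)$. As $g_0\le C$, the equality in \eqref{th} yields
$$x\int_0^A(1-\theta)\,d\kappa\le\tfrac12\log A+C .$$
Letting $z_1\to z$ in \eqref{wr}, we find $\partial_zP=H$, that is, $H=\partial_\kappa P/(2\kappa)$. An integration by parts gives
$$\int_{\kappa_0}^AH\,d\kappa\ge\int_{\kappa_0}^A\frac{P}{2\kappa^2}\,d\kappa-C\ge\int_{\kappa_0}^A\frac{\theta}{2\kappa}\,d\kappa-C\ge\tfrac12\log A-C .$$
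In the last step we used $\int_{\kappa_0}^\infty(1-\theta)\,d\kappa/\kappa\le C$, which follows from \eqref{th} by another integration by parts. Now \eqref{key2} shows that $\int_{\kappa_0}^\infty(\eta+\xi)\,d\kappa\le C$. By \eqref{dr}, $|\rho(x,A)|\le C$ for all $A\ge\kappa_0$, and we let $A\to\infty$ in \eqref{mod}. $\Box$

\vspace{.3cm}
\noindent
{\bf (4.4) Proof of Theorem \ref{main}} \\
By Proposition \ref{est} and Ascoli's theorem, every subsequence of $(R_N)$ has a further subsequence converging locally uniformly on $(0,\infty)$. Its limit $R$ is positive and has the regularity stated in 3). We argue along such a subsequence.

\noindent
a) {\it The limit defines a weight.} By {\bf (3.4)} and \eqref{el3},
$$\frac1{y_N(x)}=\int_x^\infty\frac{2\,du}{uR_N(u)^2}\le2\Phi(x^{-2}),$$
and the right side tends to $0$ as $x\to\infty$. Hence $1/y_N$ converges locally uniformly to the finite function $\Lambda(x)=\int_x^\infty2\,du/(uR^2)$. Consequently $a_N$ converges locally uniformly to the function $a$ of \eqref{defa}. Both $Q$ and $a$ inherit the regularity of $R$.

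For $x\le1$, Cauchy--Schwarz and \eqref{up} give $\Lambda(x)-\Lambda(2x)\ge c_*/I_0(2\sqrt{s_*})^2$. Thus $\Lambda(0+)=\infty$. So $y=1/\Lambda$ is a primitive of $1/a$ with $y(0+)=0$ and $y(\infty)=\infty$.

Let $\bar m(x)=\limsup m_N(x)$. Given $z>0$, we have $\Phi(z)y(x)<\frac12$ for small $x$, and then $\bar m(x)\le2\Phi(z)/z$ by \eqref{el2}. Since $\Phi(z)/z\to0$ as $z\to\infty$,
\begin{equation}\label{nomass}
\bar m(0+)=0 .
\end{equation}
By Fatou's lemma, $a$ is integrable at $0$. It is therefore a weight.

\noindent
b) {\it Identification of the inverse local time.} Fix $z>0$, and let $f_N$ be the function of (F1) for $a_N$. We have $0\le f_N\le1$, $|a_Nf_N'|\le\Phi(z)$ and $|(a_Nf_N')'|\le za_N$. Along a further subsequence, $f_N$ and $a_Nf_N'$ thus converge locally uniformly to $f$ and $af'$, where $(af')'=zaf$. From \eqref{el1},
$$1-\Phi(z)y\le f\le1,\qquad\Phi(z)-z\bar m\le-af'\le\Phi(z).$$
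So $f$ is bounded, $f(0+)=1$, and $(af')(0+)=-\Phi(z)$ by \eqref{nomass}. By (F1), $\Phi_a=\Phi$. Hence $\tau$ is distributed as $S^U$, and its L\'evy measure $n(\zeta\in dt)$ is $k(t)dt/t$. The law of $M$ follows from $n(M>x)=\Lambda(x)$.

\noindent
c) {\it Conclusion.} By (F2), $\Phi$ determines $a$. It therefore determines $\Lambda$ and $R$, so the whole sequence $(R_N)$ converges. Under \eqref{half}, we have $c_N\to c$, $\sigma_N\to\sigma$ and $\sigma_N\le(c/c_N)\sigma$. Dominated convergence in \eqref{det} then gives $R=R_U$. $\Box$

\section{Some complements}
\subsection{The sum of two Gamma processes}
Let $U=c_1\delta_{\beta_1}+c_2\delta_{\beta_2}$. By \eqref{sum}, we may write
$$\sqrt{c_1}\,v(x,2\beta_1)=\cos\frac{\omega(x)}2,\qquad\sqrt{c_2}\,v(x,2\beta_2)=\sin\frac{\omega(x)}2 .$$
The component of \eqref{neu} tangent to the circle is
$$\omega''+\frac{\omega'}x+2(\beta_2-\beta_1)\sin\omega=0,\qquad\omega(0)=\arccos\frac{c_1-c_2}{c_1+c_2},\quad\omega'(0)=0 .$$
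This damped pendulum is a form of the third Painlev\'e equation. The potential in Theorem \ref{comp} is
$$V=\beta_1+\beta_2+(\beta_1-\beta_2)\cos\omega-\tfrac14\,\omega'^2 .$$

\subsection{Geometric stable subordinators and sums of stable subordinators}
For $\Psi(\lambda)=\log(1+\lambda^\alpha)$, $0<\alpha<1$, Stieltjes inversion gives
$$U((0,\beta])=\frac1\pi\arg(1+\beta^\alpha e^{i\pi\alpha}).$$
The total mass is $\alpha$, so the diffusion has a locally bounded drift. If $\alpha>\frac12$, then \eqref{half} holds and no truncation is needed.

A sum of stable subordinators has infinite Thorin mass. To treat it, we extend the sum rule. Given a weight $a$, let $\phi(x,s)$ solve $(a\phi')'=-sa\phi$ with $\phi(0+)=0$ and $(a\phi')(0+)=1$.

\begin{prop}
a) For every Thorin measure, the weight \eqref{defa} satisfies
$$a(x)\int\phi(x,s)^2\mu(ds)=\frac x2,\qquad x>0 .$$
b) Suppose that $\mu(ds)=w(s)\big(\int(s+z)^{-1}\varpi(dz)\big)ds$ for some finite measure $\varpi$ on $\R_+$. Then $a$ is of class $C^1$, and $|1-xa'/a|\le2\varpi(\R_+)$.
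\end{prop}
{\bf Proof:} a) For $U_N$, the function $\varphi_N/\sqrt{a_N}$ solves the equation of $\phi_N$ and is equivalent to $y_N$ at $0$. It therefore equals $\phi_N$, and the claim is \eqref{sum}. Now $y_N\to y$ uniformly on $[0,x]$, and $a_N\to a$ in $L^1(0,x)$ by \eqref{nomass}. The Volterra equation
$$\phi(x,s)=y(x)-s\int_0^x(y(x)-y(u))\,\phi(u,s)\,a(u)\,du$$
shows that $\phi_N(x,s)\to\phi(x,s)$, uniformly for bounded $s$. By part b) of the proof of Proposition \ref{est}, the contribution of $\{s>A^2\}$ to \eqref{sum} is at most $x\,\eta(x,A)\le C(\log A)/A$, uniformly in $N$. So we may pass to the limit.

\noindent
b) Let $f_z$ be the function of (F1), with $f_0=1$, and let $\Gamma_z(x)=f_z(x)\phi(x,-z)$. This is the diagonal of the Green function with Dirichlet condition at $0$. The corresponding Weyl function is $-\Phi(-\,\cdot)$, whose spectral measure is $w(s)ds$. The eigenfunction expansion (see \cite{KW}, \cite{KS}) reads
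$$\Gamma_z(x)=\int_0^\infty\frac{\phi(x,s)^2}{s+z}\,w(s)\,ds,\qquad z\ge0.$$
By a), $x/(2a(x))=\int\Gamma_z(x)\,\varpi(dz)$. The nonnegative functions $f_z\phi'(\cdot,-z)$ and $-f_z'\phi(\cdot,-z)$ add up to $1/a$, so $|\Gamma_z'|\le1/a$. It remains to differentiate under the integral. $\Box$

\vspace{.3cm}
For the sum of two stable subordinators of indices $\alpha_1<\alpha_2$, we have $w(s)=b_1s^{\alpha_1}(1+b_2s^{\alpha_2-\alpha_1})$ with $b_1,b_2>0$. Part b) applies, $\varpi$ being the sum of $\alpha_1\delta_0$ and of the Thorin measure of $\log(1+b_2\lambda^{\alpha_2-\alpha_1})$. The diffusion thus has a continuous drift, which differs from $1/(2x)$ by at most $\alpha_2/x$.

\subsection{Monotonicity of finite order is not enough}
\begin{prop}
For every integer $p\ge1$, there is a driftless subordinator with completely monotone L\'evy density $k(t)/t$ such that $(-1)^ik^{(i)}>0$ for $0\le i\le p$, and which is not the inverse local time of any regular diffusion with continuous paths at an endpoint of its state interval.
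\end{prop}
{\bf Proof:} For $1<b\le2$, let $\Psi_b$ be the Laplace exponent attached by (F2) to the speed measure
$$\mathfrak m_b=(b-1)\sum_{i\in{\mathbb Z}}b^i\,\delta_{b^i}.$$
Since $\mathfrak m_b(bE)=b\,\mathfrak m_b(E)$, Brownian scaling gives $\Psi_b(b^2\lambda)=b\,\Psi_b(\lambda)$. Hence there is neither drift nor killing, and the L\'evy density $k_b(t)/t$ satisfies $k_b(b^2t)=k_b(t)/b$.

As $b\downarrow1$, $\mathfrak m_b$ tends vaguely to Lebesgue measure. So $\Psi_b(\lambda)\to\sqrt\lambda$, and the L\'evy measures converge vaguely on $(0,\infty)$. Their densities are completely monotone, so they converge locally uniformly together with all their derivatives. Thus $k_b(t)\to(4\pi t)^{-1/2}$ in $C^p([1,4])$. For $b$ close to $1$, the required inequalities hold on $[1,4]$, and by scaling they hold on $(0,\infty)$.

A regular diffusion with this inverse local time would be recurrent. By (F2), its speed measure in natural scale would be $\mathfrak m_b$, up to the normalisation of the local time. This is impossible, because the speed measure of a regular diffusion charges every open subinterval of its state space. $\Box$

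\end{document}
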